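\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\val}{\operatorname{val}}

\title{Boundary Labeling on Two Adjacent Sides in Subquadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $n$ sites inside a rectangle $R$ and $n$ ports on two adjacent sides of $R$. The 1-bend 2-sided boundary labeling problem asks for pairwise disjoint axis-aligned leaders, each with one bend, that match the sites to the ports and have minimum total length.

We solve this problem in $O(n^{9/5}\log^3 n)$ time. The previous best bound was $O(n^3\log n)$, due to Bose, Carmi, Keil, Mehrabi and Mondal (SWAT 2018). When the length need not be minimized, we find a labeling, or report that there is none, in $O(n\log n)$ time, which improves the $O(n^2)$ bound of Kindermann et al.\ (Algorithmica, 2016). This answers two questions of Bose et al.: whether length minimization can reach or beat quadratic time, and whether feasibility can be tested in near-linear time.
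\end{abstract}

\section{Introduction}
When a diagram is too crowded to hold its own annotations, the labels are often placed around it and joined to their features by lines called \emph{leaders}. Such a drawing is easier to read if the leaders are short, have few bends and do not cross~\cite{survey}.

We study the \emph{1-bend 2-sided boundary labeling} problem with adjacent sides. We are given a rectangle $R=[0,W]\times[0,H]$, a set of $n$ points (\emph{sites}) in its interior, and $n$ points (\emph{ports}) distributed arbitrarily over its top and right sides. A \emph{top leader} $(s,p)$ runs horizontally from a site $s$ and then vertically to a top port $p$. A \emph{right leader} $(q,r)$ runs vertically from a site $q$ and then horizontally to a right port $r$. These are known as $po$-leaders. A \emph{matching} is a set of leaders that uses every site and every port once, and a \emph{labeling} is a matching with pairwise disjoint leaders. A labeling need not exist. If one does, we want one of minimum total length.

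\subparagraph{Related Work:}
Bekos et al.~\cite{bksw} introduced boundary labeling. For $po$-leaders and ports on one side or on two opposite sides, they minimized the total length in $O(n^2)$ time. Benkert et al.~\cite{bhkn} reduced the 1-sided bound to $O(n\log n)$. In both models, a shortest matching can be freed of crossings at no cost.

This fails for adjacent sides. Kindermann et al.~\cite{knrssw} showed that in some optimal labeling an $xy$-monotone curve separates the top leaders from the right leaders. They used this to test feasibility in $O(n^2)$ time and to minimize the length in $O(n^8\log n)$ time. Bose et al.~\cite{bckmm} lowered the second bound to $O(n^3\log n)$ by a dynamic program over sequences of empty rectangles. They asked whether the $O(n^2)$ bound for opposite sides can be matched or beaten, and whether feasibility can be decided in near-linear time. The survey~\cite{survey} also lists the gap between the two models as open.

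Later, Bose, Mehrabi and Mondal~\cite{bmm} tested feasibility for three and four sides in $O(n^3\log n)$ and $O(n^5)$ time, respectively. More recent work treats other models, such as grouping and ordering constraints~\cite{dntw}. We know of no earlier improvement to the 2-sided bounds of $O(n^3\log n)$ for length and $O(n^2)$ for feasibility.

\subparagraph{Our Contributions:}
We give two deterministic algorithms for the real RAM.
\begin{enumerate}
\item[-] The first computes a labeling of minimum total length in $O(n^{9/5}\log^3 n)$ time (Theorem~\ref{thm:main}).
\item[-] The second decides whether a labeling exists, and constructs one if so, in $O(n\log n)$ time (Theorem~\ref{thm:feas}).
\end{enumerate}
Both rest on a reformulation of the problem as a cheapest monotone walk with two counters. The idea of following a monotone curve through a grid while counting sites is due to Kindermann et al.~\cite{knrssw}. Our curve, however, separates only the \emph{bends} of the leaders, and a site may lie on either side of it. This makes both the cost and the planarity condition local, and lets us reorder the steps of a walk.

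We remove crossings by swapping leaders, as in~\cite{bksw,bhkn,knrssw}. Carrying distances across the blocks of a grid by Monge searching is an idea from sequence alignment~\cite{aalm,clz}.

\section{Computing Minimum-Length 2-Sided Labelings}
As in~\cite{bckmm,knrssw}, we assume general position: a site shares no coordinate with a port or with another site. We write $s_x,s_y$ for the coordinates of $s$, and put $a^+=\max(a,0)$ and $a^-=\max(-a,0)$. Reflection in the diagonal exchanges $x$ with $y$ and top with right. Every definition and lemma below is meant together with its mirror image.

\subsection{Technical Background}
A top leader $(s,p)$ has length $2\max(s_x,p_x)-(s_x+s_y)+(H-p_x)$. Define its \emph{weight} as $\max(s_x,p_x)$, and the weight of a right leader $(q,r)$ as $\max(q_y,r_y)$. The length of a matching is twice its total weight plus a constant of the instance, so we minimize weight. A top leader is \emph{forward} if $s_x<p_x$, and a right leader is forward if $q_y<r_y$. All other leaders are \emph{backward}.

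\subparagraph{Staircases:}
The \emph{$x$-events} are the sites and top ports, sorted by their $x$-coordinates $x_1<\dots<x_N$. The \emph{$y$-events} are the sites and right ports, sorted by their $y$-coordinates $y_1<\dots<y_M$. Put $x_0=x_1$ and $y_0=y_1$. A site $s$ has two events $X(s)$ and $Y(s)$, whose indices are its \emph{$x$-rank} and \emph{$y$-rank}. A \emph{staircase} is a linear order $\prec$ that merges the two sorted lists. It \emph{fits} a matching if the following hold.
\begin{enumerate}
\item[(F1)] We have $p\prec Y(s)$ for each top leader $(s,p)$, and $r\prec X(q)$ for each right leader $(q,r)$.
\item[(F2)] If a top leader $(s,p)$ is forward, then no $y$-event lies between $X(s)$ and $p$. If a right leader $(q,r)$ is forward, then no $x$-event lies between $Y(q)$ and $r$.
\end{enumerate}

\begin{lemma}\label{lem:fit}
For every labeling there is a staircase that fits it.
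\end{lemma}
\begin{proof}
Take the union of the intervals $[s_x,p_x]$ over all forward top leaders. The $x$-events in one component of this union form a \emph{block}, and each remaining $x$-event is a block by itself. Partition the $y$-events likewise. We build the staircase by appending whole blocks, which ensures (F2), and we never violate (F1). Once one list is exhausted, the rest of the other can be appended.

Suppose that neither the next $x$-block, ending at coordinate $\xi$, nor the next $y$-block, ending at $\eta$, can be appended. Then some right leader $(q,r)$ has $q_x\le\xi$ and an unlisted port $r$. Choose it with $r$ highest. If $r_y<\eta$, then $r$ lies in the next $y$-block, and some forward right leader $(q',r')$ has $q'_y<r_y<r'_y$. It does not cross $(q,r)$, so $q'_x<q_x$, contrary to our choice. Hence $r_y\ge\eta$. Symmetrically, some top leader $(s,p)$ has $s_y\le\eta$ and $p_x\ge\xi$. Both leaders contain the point $(p_x,r_y)$, a contradiction.
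\end{proof}

\begin{lemma}\label{lem:uncross}
Given a matching of minimum weight among those that a given staircase fits, we can compute a labeling of the same weight in $O(n\log n)$ time.
\end{lemma}
\begin{proof}
We examine the possible crossings.

\textbf{Case 1 (a top leader $(s,p)$ and a right leader $(q,r)$):}
A crossing at $(p_x,r_y)$ would give $X(q)\prec p\prec Y(s)\prec r\prec X(q)$. So the crossing is at $(q_x,s_y)$, and by symmetry we may assume $Y(s)\prec X(q)$. Then $p\prec X(q)$, and hence $p_x<q_x<s_x$. Replace the two leaders by $(q,p)$, which is backward, and $(s,r)$, which satisfies $r\prec X(q)\prec X(s)$.

If $r_y<s_y<q_y$, then $(s,r)$ is backward and $p\prec Y(s)\prec Y(q)$. If $q_y<s_y<r_y$, then (F2) for $(q,r)$ implies both (F2) for $(s,r)$ and $p\prec Y(q)$. So the staircase still fits. The weight drops by at least $s_x-q_x>0$, and thus this case does not occur.

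\textbf{Case 2 (two top leaders):}
Suppose that the horizontal segment of $(s,p)$ crosses the vertical segment of $(s',p')$. Then $s'_y<s_y$, and $p'_x$ lies between $s_x$ and $p_x$. Replace the leaders by $(s,p')$ and $(s',p)$. We have $p'\prec Y(s')\prec Y(s)$. We also have $p\prec Y(s')$, because either $p\prec p'$, or $(s,p)$ is forward and no $y$-event separates $p'$ from $p$. The $x$-interval of a new forward leader is covered by those of the old forward leaders. So the staircase still fits.

The weight changes by $\max(s'_x,p_x)-\max(s'_x,p'_x)-(p_x-p'_x)^+$. This is negative if exactly one of the old leaders is forward. Hence they have the same direction, and then the swap preserves both this direction and the weight. Two right leaders are symmetric.

It remains to remove the crossings within each of the four classes given by side and direction. For forward top leaders, sweep their ports from left to right, and give each port the highest unused site of the class to its left. The result has no crossing within the class. Whenever the rule disagrees with the current matching, the leader of the port crosses the leader of the chosen site, so the rule performs only swaps of Case 2. For backward top leaders, sweep from right to left and take the highest unused site to the right. Each sweep uses one heap.
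\end{proof}

\subparagraph{Walks:}
We view a staircase as a monotone path from \emph{cell} $(0,0)$ to cell $(N,M)$. It is in column $i$ and row $j$ after $i$ $x$-events and $j$ $y$-events. A port is \emph{passed} at its event, and a site is passed at the earlier of its two events. Let $E(i,j)$ be the number of passed ports minus the number of passed sites. This depends only on the cell.

A \emph{state} is an integer tuple $(i,j,u,v)$ with $u+v=E(i,j)$. A \emph{horizontal step} increases $i$ by one, and a \emph{vertical step} increases $j$ by one. The counters and costs obey these rules.
\begin{enumerate}
\item[-] Passing a top port increments $u$, and passing a right port increments $v$.
\item[-] A passed site $s$ is \emph{assigned} to a side. Assigning it to the top decrements $u$ and costs $s_x$. Assigning it to the right decrements $v$ and costs $s_y$.
\item[-] In addition, a horizontal step from $(i,j,u,v)$ costs $u^-(x_{i+1}-x_i)$, and a vertical step costs $v^-(y_{j+1}-y_j)$.
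\end{enumerate}
Thus a positive $u$ counts top ports waiting for sites, and a negative $u$ counts sites waiting for top ports. A horizontal step is \emph{legal} if $v\ge0$ at both its ends. A vertical step is legal if $u\ge0$ at both its ends. A \emph{walk} is a sequence of legal steps from $o=(0,0,0,0)$. It is \emph{complete} if it ends at $z=(N,M,0,0)$.

\begin{lemma}\label{lem:walk}
Fix a staircase. Every matching that it fits yields a complete walk along it whose cost is at most the weight. Every complete walk along it yields, in linear time, a matching that it fits whose weight equals the cost.
\end{lemma}
\begin{proof}
Given a matching, assign each site to the side of its port. By (F1), the port of a backward top leader is passed before its site. By (F1) and (F2), the site and port of a forward top leader are passed within one sequence of horizontal steps. Hence $u\ge0$ at both ends of every vertical step. Moreover, $u^-$ is at most the number of forward top leaders that span the current column, so the additional costs of horizontal steps sum to at most $\sum(p_x-s_x)^+$. Since $s_x+(p_x-s_x)^+=\max(s_x,p_x)$, the first claim follows by symmetry.

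Given a complete walk, pair each step that raises $|u|$ from $k$ to $k+1$ with the next step that lowers it to $k$. Each pair passes a top port $p$ and a site $s$, which we match. If $p$ comes first, it precedes both events of $s$, so the leader is backward and satisfies (F1). If $s$ comes first, then $u<0$ between the two steps. These steps and all steps between them are therefore horizontal, so the leader is forward and satisfies (F1) and (F2). Exactly $u^-$ forward top leaders span the current column. Treating $v$ likewise proves the second claim.
\end{proof}

By Lemmas~\ref{lem:fit}--\ref{lem:walk}, a labeling exists if and only if a complete walk exists, and a cheapest complete walk gives an optimal labeling in $O(n\log n)$ further time.

We use two standard tools. The first is the folklore representation of a convex function by its slopes.

\begin{lemma}\label{lem:slope}
Fix a starting state and the directions of $L$ steps. Let $f_t(k)$ be the minimum cost of the first $t$ steps if exactly $k$ of their sites are assigned to the top. Legality may be required or ignored. After $O(L\log L)$ preprocessing, any $f_t(k)$ can be evaluated in $O(\log L)$ time.
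\end{lemma}
\begin{proof}
For fixed $t$, both counters are affine in $k$. We keep the convex function $f_t$ as its domain, its first value and a balanced tree of its successive differences, with subtree sums and lazy additions. The additional cost of a step is convex in $k$ with one breakpoint, so it adds a constant to a prefix or suffix of the differences. A site replaces $f(k)$ by $\min\{f(k)+s_y,f(k-1)+s_x\}$, which inserts $s_x-s_y$ into the sorted differences. Legality truncates the domain. Each operation preserves convexity and takes $O(\log L)$ time. Path copying~\cite{dsst} retains all versions.
\end{proof}

The second is monotone matrix searching~\cite{smawk}. Suppose that a matrix $Q$ over $\mathbb R\cup\{\infty\}$ has a finite entry in every row and is \emph{Monge}, that is, $Q[a,k]+Q[a',k']\le Q[a,k']+Q[a',k]$ for $a<a'$ and $k<k'$. Then its leftmost row minima move weakly to the right. If $Q$ has $m$ rows and columns in total, divide and conquer finds them with $O(m\log m)$ evaluations. This applies to a \emph{convex convolution} $\min_k\{D(k)+\varphi(a-k)\}$, where $D$ is arbitrary and $\varphi$ is convex on an interval and infinite elsewhere. Here the rows without a finite entry are first removed by a linear scan.

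\subsection{Algorithm}
Walks can reach up to $O(n^3)$ states. We cut the cells into boxes of side $b$, where $b=\Theta(n^{2/5})$ is a power of two, and reorder walks so that only $O(b)$ states on the border of each box matter. We spend about $b^2$ time on each of $O(n)$ boxes, and about $b^{3/2}$ time on each of the others.

Append dummy events, which pass nothing and repeat the last coordinate, until both lists have length $L_0=O(n)$, a power of two with $L_0-b\ge N,M$. We may then take $z=(L_0-b,L_0-b,0,0)$.

\subparagraph{Reordering Steps:}
Columns and rows whose index is divisible by $b$ are \emph{grid} columns and rows. For a grid column $i_0$, the columns in $[i_0,i_0+b)$ form a vertical \emph{strip}. The \emph{own sites} of this strip are those with $x$-rank in $(i_0,i_0+b]$.

A site is a \emph{stray} if a vertical step assigns it to the top or a horizontal step assigns it to the right. A vertical \emph{dip} of a walk begins with a step from $v=0$ to $v=-1$ and lasts until $v=0$ again or the walk ends. All its steps are vertical. A vertical step is \emph{locking} if it assigns an own site of the current vertical strip to the right and ends with $v<0$. A walk is \emph{unlocked} unless it ends in an unfinished dip that contains a locking step. Let $d(\sigma)$ be the minimum cost of an unlocked walk to the state $\sigma$. We seek $d(z)$.

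Whenever we reorder steps, every site keeps its side, so the final state does not change.

\begin{lemma}\label{lem:move}
\emph{(a)} Let a horizontal step be followed by vertical steps that end with $u>0$. If we move the horizontal step behind them, then they are legal, their values of $v$ do not decrease, and the cost does not increase. If the horizontal step had no stray, the values of $v$ are unchanged.

\emph{(b)} Let an unlocked walk end with $v<0$ in the strip $[i_0,i_0+b)$. Append horizontal steps without strays that end with $u\ge0$ in a column $i'\le i_0+b$. Moving them in front of the last dip gives a walk and does not increase the cost. This walk is unlocked if $i'<i_0+b$.
\end{lemma}
\begin{proof}
(a) Vertical steps never raise $u$, so $u\ge1$ on all of them. The move lowers these values by at most one and does not lower $v$. The moved step starts with $u\ge0$, so it has no additional cost.

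(b) The moved steps pass the sites they passed before, and possibly some own sites formerly passed by the dip. The latter are assigned to the top, since the walk is unlocked. Hence $v=0$ on the moved steps, and their values of $u$ do not decrease. The dip now runs in column $i'$. It assigns the same sites to the right and has the same values of $v$. It ends with $u\ge0$, so its steps are legal.
\end{proof}

We define a directed acyclic graph $G$ on the states with $u\ge0$ or $v\ge0$. Its edges are the following and their mirror images, each with the cost of its steps.
\begin{enumerate}
\item[(E1)] Legal vertical steps that are not locking, with two restrictions. A step from $v=-1$ to $v=0$ must have $u=0$. A step from $v=0$ to $v=-1$ must have $u=0$ or lie in a grid column.
\item[(E2)] \emph{Drifts}: horizontal steps with $v<0$ and without a stray that end with $u>0$ in a non-grid column.
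\item[(E3)] \emph{Shortcuts}: sequences of legal vertical steps that begin with a locking step, then keep $v<0$ until they end with $u=v=0$, and use only own sites of their vertical strip as strays.
\end{enumerate}
Every step between two states with $u,v\ge0$ is an edge. Let $\delta(\sigma)$ be the distance from $o$ to $\sigma$ in $G$.

\begin{lemma}\label{lem:graph}
Every edge from $\sigma$ to $\sigma'$ of cost $w$ satisfies $d(\sigma')\le d(\sigma)+w$. Moreover, $\delta(z)=d(z)$.
\end{lemma}
\begin{proof}
Edges of types (E1) and (E3) can be appended to an unlocked walk and leave it unlocked. Drifts are handled by Lemma~\ref{lem:move}(b). This proves the first claim and $d(z)\le\delta(z)$.

For the converse, construct a cheapest complete walk backwards from $z$. By Lemma~\ref{lem:move}(a), we can enter every state with $u>0=v$ horizontally and every state with $v>0=u$ vertically. Consequently, every dip ends with $u=v=0$. Fix a vertical dip, and let $q^0$ be the site of its first step. We claim:
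\begin{quote}
$(*)$ Let $s$ be a stray of the dip, and let $q$ be an earlier site that is assigned to the right and has $q_y\ge q^0_y$. If $u>0$ on all states between their steps, then $q_x>s_x$.
\end{quote}
To see this, exchange the sides of $q$ and $s$. The states between them change from $(u,v)$ to $(u-1,v+1)$. All steps stay legal and no additional cost grows. The additional costs in the dip fall by at least $s_y-q_y$, while the assignment costs change by $(q_x-s_x)+(s_y-q_y)$. Optimality and general position give $q_x>s_x$.

By $(*)$, all strays of the dip that follow a locking step are own sites. So the part of the dip from its first locking step onwards, if there is one, is a shortcut. The earlier steps are of type (E1), except when the first step has $u>0$ and lies in a non-grid column.

In that case the dip has a stray, since it ends with $u=0$. Let $s$ be its first stray. Trace the walk back from the start of the dip as long as $u>0=v$ and the column is not a grid column. Each such state is entered horizontally. A stray $q$ on such a step would have $q_y>q^0_y$ and $q_x<s_x$, contrary to $(*)$. So $v$ remains zero, and we stop in the same strip with $u=0$ or in a grid column. Move the first step of the dip in front of the traced steps. Since $q^0$ is not an own site, this step becomes an edge of type (E1) and the traced steps become drifts, at the same cost. The changes for different dips involve disjoint sets of steps, so we obtain a path in $G$.
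\end{proof}

\begin{lemma}\label{lem:last}
Let $\sigma=(i,j,u,v)$ be reachable in $G$. Some shortest path to $\sigma$ ends with a single horizontal step in each of these cases:
\begin{enumerate}
\item[(i)] $u>0$ and $v\ge0$;
\item[(ii)] $u>0$, $v<0$, and $i$ is not a grid column;
\item[(iii)] $u<0$ and $j$ is a grid row.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Consider a shortest path from its last state with $u=0$ onwards. All later states have $u>0$. Shortcuts and edges from $v<0$ to $v\ge0$ end with $u=0$, so this part consists of steps between states with $u,v\ge0$. One of them is horizontal, because $u$ grows. Apply Lemma~\ref{lem:move}(a) to the last such step.

(ii) The last edge from $v=0$ to $v=-1$ has $u=0$ or lies in a grid column. Hence a drift occurs after it. Apply Lemma~\ref{lem:move}(a) to the last drift. The subsequent vertical steps stay in the same strip and assign the same sites to the right, so they remain edges. The moved step is again a drift.

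(iii) No other edge enters $\sigma$, since vertical drifts do not end in grid rows.
\end{proof}

\subparagraph{Scanning a Row:}
Lemma~\ref{lem:last} gives a recurrence along a single row. We evaluate it by dyadic jumps, in the manner of the folklore divide-and-conquer method for counting lattice paths that avoid a boundary. The \emph{gap} of a state is $\min(|u|,|v|)$. A step changes it by at most one. Let $\nu(t)$ be the largest power of two dividing $t$.

\begin{lemma}\label{lem:scan}
Fix a constant $\gamma\ge3$. Consider $L$ consecutive horizontal steps in one row, where $L$ is a power of two, and prescribe a nonempty set of permitted sides for each site. Let $D_t(u)$ be a value for the state after $t$ steps with first counter $u$. Suppose that for $t\ge1$ and $u\ne0$, it is the minimum of $D_{t-1}(u')+w$ over all permitted steps, legal or not, from $u'$ to $u$, where $w$ is the cost of the step.

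Suppose that $D_0$ is given for gaps up to $(\gamma+1)L$, and that each $D_t(0)$ is given before round $t+1$. Then in rounds $t=1,\dots,L$ we can report $D_t(u)$ for all states with $u\neq0$ and gap at most $\gamma\nu(t)$, in $O(L\log^2L)$ total time.
\end{lemma}
\begin{proof}
For a requested state, let $m$ be the largest power of two with $m\le\min(|u|,\nu(t))$. We may unroll the recurrence $m$ times, because the counter cannot reach zero sooner. During these $m$ steps, the negative part of the counter is either always zero or always the negated counter. Their cost is therefore affine in the final $u$ and the indicator variables of the strays. After sorting the coefficients of these variables, the minimum cost with exactly $k$ strays takes the form $au+\varphi(k)$, where $\varphi$ is convex on an interval. Thus
\[
D_t(u)=au+\min_k\{\varphi(k)+D_{t-m}(u-e-k)\},
\]
where $e$ is the change of the counter without strays. The quantities $a,\varphi,e$ depend only on $t$, $m$ and the sign of $u$.

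The values on the right are available. If $m<\nu(t)$, then $|u|<2m$ and $\nu(t-m)=m$, and the earlier states have gap at most $3m$. If $m=\nu(t)$, they have gap at most $(\gamma+1)m$, and either $t=m$ or $\nu(t-m)\ge2m$.

For fixed $t$ and $m$, the requested $u$ form $O(1)$ intervals of length $O(m)$. Convex convolution handles them in $O(m\log L)$ time. Round $t$ thus takes $O(\nu(t)\log L)$ time, and $\sum_t\nu(t)=O(L\log L)$.
\end{proof}

A number is \emph{valid} for a set of edges entering $\sigma$ if it is at least $d(\sigma)$ and at most the cost of every path from $o$ that ends with one of these edges. It is valid for $\sigma$ if it lies in $[d(\sigma),\delta(\sigma)]$. By Lemma~\ref{lem:graph}, adding the cost of an edge to a valid number for its tail gives a valid number for that edge. Taking a minimum preserves validity for the union of the edge sets. A valid number for $z$ equals $d(z)$.

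A \emph{row scan} runs one copy of Lemma~\ref{lem:scan} for each case of Lemma~\ref{lem:last} that we need. In case (i) both sides are permitted. In case (ii) strays are forbidden. In case (iii) the own sites of the horizontal strip must be strays. In each case, the permitted steps into a state of that case are exactly the single horizontal steps of $G$. They start at states with the same sign conditions or with $u=0$. So valid input numbers yield valid output numbers for these states.

\subparagraph{Data Structures and Time Complexity:}
A \emph{box} is the intersection $[i_0,i_1)\times[j_0,j_1)$ of a vertical and a horizontal strip. Its \emph{corner} is the cell $(i_0,j_0)$. It \emph{contains} the sites that are own sites of both strips. A \emph{portal} is a state with $u=0$ in a grid row, or with $v=0$ in a grid column. An \emph{arrival value} of a portal is a number valid for the steps that enter it perpendicularly to that grid line. The \emph{targets} of the box are the portals
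\[
(i,j_1,0,v)\ \text{ with } i_0\le i<i_1,\qquad (i_1,j,u,0)\ \text{ with } j_0\le j<j_1 .
\]
A \emph{shortcut value} of a state is a number valid for the shortcuts that enter it.

We will list $O(nb)$ states with $u=v=0$, called \emph{shortcut ends}, that include the ends of all shortcuts. A box is \emph{empty} if it contains no site and at most $b$ shortcut ends. The other $O(n)$ boxes are \emph{occupied}. The following property is proved in Section~\ref{sec:empty}.

\begin{quote}
\textbf{Empty-Box Property:} Suppose we have valid numbers for the portals in an empty box and for the states of gap at most $2b$ at its corner, as well as the shortcut values in the box. Then we can compute arrival values for its targets in $O(b^{3/2}\log^3b)$ time, after one global preprocessing that takes $O(nb^2\log b)$ time.
\end{quote}

\begin{theorem}\label{thm:main}
For $n$ sites and $n$ ports on two adjacent sides, a 1-bend labeling of minimum total leader length can be computed, or shown not to exist, in $O(n^{9/5}\log^3n)$ time.
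\end{theorem}
\begin{proof}
Give $o$ the value $0$. We process the boxes row by row from the bottom left, and the cells of an occupied box in the same order. The three computations below advance together. Every number depends only on states at cells weakly below and to the left of its own, so it is ready when needed.

\textbf{Grid lines:} Along each grid row, run a row scan for cases (i) and (iii) with $\gamma=5$. Its initial values for $u\ne0$ are $\infty$, since reachable states in column $0$ have $u=0$. A portal in this row is entered by a vertical step, by a shortcut, or by a horizontal step from a state with $|u|\le1$ and $v\ge0$. Its arrival value, its shortcut value and the preceding round of the scan therefore give a valid number, which we feed to the scan. Grid columns are symmetric. At a corner, every state of $G$ with gap at most $5b$ is a portal or is covered by one of the two scans. The total time is $O((n^2/b)\log^2n)$.

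\textbf{Occupied boxes:} Starting from the corner, use Lemma~\ref{lem:last} and the portal values to obtain valid numbers for all states of gap at most $4b$ in the bottom row and the left column. Done one step at a time, this takes $O(b^2)$ time. In every other row of the box, run a row scan for cases (i) and (ii) with $L=b$ and $\gamma=3$, omitting the last round. Do the same for the columns.

These scans report all states with $u=1$ or $v=1$, and must be fed the states with $u=0$ or $v=0$. Every step of $G$ into a state of the latter kind starts with $u\in\{0,1\}$ or $v\in\{0,1\}$, by the first restriction in (E1). So each number to be fed is a minimum of a shortcut value and $O(1)$ known terms. Arrival values of the targets are obtained in the same way. The time is $O(b^2\log^2b)$ per box.

\textbf{Shortcuts:} A vertical shortcut has at most $b$ strays and ends with $u=0$, so $0\le u\le b$ throughout. Call a state with $v<0$ and $0\le u\le b$ that is reached vertically by passing an own site $q$ a \emph{checkpoint}. It is determined by $q$, a column $i$ of the strip of $q$, and $u$. Hence there are $O(nb^2)$ checkpoints.

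From a checkpoint, a shortcut has no choice until it passes the next own site: $u$ is constant and $v=E(i,\cdot)-u$. If $v$ reaches zero first, then the shortcut ends there when $u=0$, and cannot be completed otherwise. If the next own site comes first, there are at most two successor checkpoints. In particular, each pair $(q,i)$ gives at most one end. This is the promised list of $O(nb)$ shortcut ends, and it can be computed in advance.

For each column $i$, store a segment tree over the rows. It holds maxima of $E(i,\cdot)$, sums of $E(i,j)(y_{j+1}-y_j)$, and sums of $s_y$ over the sites of $x$-rank greater than $i$. Consecutive columns differ by one range addition and at most one deletion, so all trees can be built persistently in $O(n\log n)$ time. The next own site is found in $O(b)$ time per pair $(q,i)$. Each transition and its cost then take $O(\log n)$ time.

A shortcut whose first step passes $q$ starts in the row just below $q$, in the box containing $q$, with $0\le u\le b$. Valid numbers for these states follow in $O(b^2)$ time from those in the left column and those with $u=0$, by Lemma~\ref{lem:last}(i) and (ii). Propagating minima through the checkpoints gives all shortcut values. The total time is $O(nb^2\log n)$.

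\medskip
The Empty-Box Property supplies the remaining arrival values. Since $z$ is a portal, we obtain $d(z)$ in time
\[
O\big((n/b)^2\,b^{3/2}\log^3n+nb^2\log^2n\big)=O(n^{9/5}\log^3n).
\]
If $d(z)=\infty$, there is no labeling. Otherwise, trace back the stored minimizers and expand them into $O(n)$ steps. Jumps of a scan are expanded by sorting, and shortcuts from their checkpoints. Each of the $O(n/b)$ passages through an empty box is expanded with a table of size $O(b^2)$. Horizontal steps with $v<0$ are inserted in front of the current dip, as in Lemma~\ref{lem:move}(b). This gives a cheapest complete walk, and Lemmas~\ref{lem:walk} and~\ref{lem:uncross} turn it into an optimal labeling.
\end{proof}

\section{Empty-Box Property}\label{sec:empty}
Fix an empty box $B=[i_0,i_1)\times[j_0,j_1)$. Its \emph{sources} are its portals, its corner states of gap at most $2b$, and its shortcut ends. There are $O(b)$ sources. Let $\val(\sigma)\ge d(\sigma)$ be the smallest number given for a source $\sigma$. A source outside the left column has $u=0$, and a source outside the bottom row has $v=0$.

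In the closed rectangle $[i_0,i_1]\times[j_0,j_1]$, the sites passed horizontally have $y$-rank greater than $j_1$, and those passed vertically have $x$-rank greater than $i_1$. What a horizontal step passes is thus independent of the row, and likewise for vertical steps. Hence $E(i,j)=\alpha(i)+\beta(j)$ there, for integer functions $\alpha,\beta$ that change by at most one per step. Every state has a \emph{level} $c$, defined by
\[
u=\alpha(i)-c,\qquad v=\beta(j)+c,
\]
and we now write the state as $(i,j,c)$. A stray assigned to the top raises the level by one, and a stray assigned to the right lowers it by one. Other steps preserve it.

Let $A_c(i)$ be the cost of going horizontally from column $i_0$ to column $i$ at level $c$. Let $C(j,c;j',c')$ be the minimum cost of going vertically from row $j$ at level $c$ to row $j'$ at level $c'$, or $\infty$ if this is impossible. Both definitions ignore legality.

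For a target $\tau=(i',j',c')$, let $i^*$ be the last column in $[i_0,i']$ with $\alpha(i^*)\ge c'$. If $\tau$ has $u\ge0$, then $i^*=i'$. For a source $\sigma=(i,j,c)$ with $i\le i^*$, put
\begin{equation}\label{eq:F}
F(\sigma,\tau)=A_c(i^*)-A_c(i)+C(j,c;j',c')+A_{c'}(i')-A_{c'}(i^*).
\end{equation}
This is the cost of going right to column $i^*$, up to row $j'$, and right to $\tau$. Put $F=\infty$ if $i^*$ does not exist or $i>i^*$. Let $\bar F$ be the mirror image of $F$.

\begin{lemma}\label{lem:formula}
The minimum of $\val(\sigma)+\min\{F(\sigma,\tau),\bar F(\sigma,\tau)\}$ over all sources $\sigma$ is an arrival value of $\tau$.
\end{lemma}
\begin{proof}
We first show $d(\tau)\le d(\sigma)+F(\sigma,\tau)$. Append the three parts of~\eqref{eq:F} to an unlocked walk to $\sigma$. The first part ends with $u=\alpha(i^*)-c\ge0$. It is legal if $\sigma$ has $v\ge0$, and otherwise Lemma~\ref{lem:move}(b) applies. The second part is legal because its levels are at most $c'\le\alpha(i^*)$. The third is nonempty only if $\tau$ has $u<0$, and then it has $v=0$. If $\tau$ has $v<0$ then $i'<i_1$, and if it has $u<0$ then $j'<j_1$. In either case the last dip lies in a strip of $B$ and acquires no locking step, since $B$ contains no site. So the walk is unlocked.

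For the upper bound, take a cheapest path in $G$ that enters $\tau$ perpendicularly. Its penultimate state lies in $B$. Trace back from there along last edges of shortest paths. Away from the corner, Lemma~\ref{lem:last} lets us choose a horizontal step whenever we are in the bottom row with $u\ne0$, and a vertical step whenever we are in the left column with $v\ne0$. Stop at the corner, or when the chosen edge is a shortcut or comes from outside $B$.

We stop at a source $\sigma=(i,j,c)$. Indeed, a step from outside can only enter the corner or a portal, and at the corner the gap is at most $2b$ because $\tau$ has gap zero. The path up to $\sigma$ costs at least $\val(\sigma)$. It remains to show that the sequence $P$ of steps from $\sigma$ to $\tau$ costs at least $F$ or at least $\bar F$.

By symmetry, we may assume that $c<c'$, or that $c=c'$ and $\tau$ has $u\ge0$. If $c<c'$, the last top stray of $P$ leads to a state with $u\ge0$ and level at least $c'$. Its column therefore has $\alpha\ge c'$. If $c=c'$, then $i^*=i'$. In both cases $i\le i^*$, and all top strays are passed in columns at most $i^*$.

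From now on we ignore legality. Suppose that a right stray $q$ is followed by a top stray $s$, with no stray between them. Exchange their sides, so that neither is a stray. The assignment costs change by $(q_x-s_x)+(s_y-q_y)$. The level between them rises by one, which raises the additional costs of horizontal steps by at most $s_x-q_x$ in total and raises none on vertical steps. Since $q$ has $y$-rank greater than $j_1$, we have $q_y>s_y$, and the cost falls. The opposite order is symmetric.

After repeating this, only top strays remain, all in columns at most $i^*$. The horizontal steps up to column $i^*$ have level at least $c$, and the later ones have level $c'$. The cost of a horizontal step without a stray is nondecreasing in the level. The vertical steps together cost at least $C(j,c;j',c')$. Hence $P$ costs at least $F(\sigma,\tau)$.
\end{proof}

\begin{lemma}\label{lem:oracle}
After $O(nb^2\log b)$ global preprocessing and $O(b\log b)$ preprocessing per empty box, we can evaluate $A_c(i)$ in $O(\log^2b)$ time, and $C(j,c;j',c')$ for any source $(i,j,c)$ in $O(\log b)$ time.
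\end{lemma}
\begin{proof}
The value $A_c(i)$ is a prefix sum of assignment costs plus $\sum_{i_0\le k<i}(c-\alpha(k))^+(x_{k+1}-x_k)$. A weighted range tree on the points $(k,\alpha(k))$ evaluates this sum.

The value $C$ depends on the two rows, on the initial $v$, on $c'-c$, and on which own sites of the horizontal strip have $x$-rank greater than $i_1$. A strip with $m$ own sites has at most $m+1$ such subsets, so there are $O(n)$ in all. For each of them, apply Lemma~\ref{lem:slope} to $O(b)$ starts: every row with $v=0$, and the bottom row with every $v\in[-b,b]$. This takes $O(b^2\log b)$ time per subset. A start with $v>b$ gives the same costs as $v=b$. A start with $v<-b$ gives those of $v=-b$ plus $(-b-v)(y_{j'}-y_{j_0})$.
\end{proof}

\begin{lemma}[Empty-Box Property]
The minima in Lemma~\ref{lem:formula} can be computed for all targets of $B$ in $O(b^{3/2}\log^3b)$ time.
\end{lemma}
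\begin{proof}
By symmetry it suffices to treat $F$. The columns $i^*$ are found in $O(b\log b)$ time. The last two terms of~\eqref{eq:F} depend only on the target, so we omit them.

Let $K=\lceil\sqrt b\,\rceil$, and split $[i_0,i_1]$ into $O(b/K)$ groups of at most $K$ consecutive columns. Consider a target whose $i^*$ lies in a group with first column $g$, and let $\theta$ be the minimum of $\alpha$ on the group. Call a source $(i,j,c)$ \emph{low} for this group if $i\le g$ and $c\le\theta$.

Any other source with finite $F$ has $c>\theta$ or $g<i\le i^*$. In the latter case it has $u=0$, so $c=\alpha(i)\ge\theta$. Since $c'\le\alpha(i^*)<\theta+K$, both cases give $0\le c'-c<K$. The following two computations therefore cover all relevant pairs.

\textbf{Case 1 (low sources):} At levels $c\le\theta$, horizontal steps within the group have no additional cost. So $A_c(i^*)-A_c(g)=A_\theta(i^*)-A_\theta(g)$ is independent of the source. It suffices to find
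\[
D(j',c')=\min_{\sigma=(i,j,c)\text{ low}}\{\val(\sigma)+A_c(g)-A_c(i)+C(j,c;j',c')\}.
\]
Regard $D$ as a function on the states of column $g$. Its values in the bottom row come directly from the sources. All higher sources have $v=0$, so $D$ satisfies the recurrence of Lemma~\ref{lem:scan}, mirrored, with both sides permitted. The value for $v=0$ in a row is obtained from the sources in that row and the values with $|v|\le1$ in the preceding row.

Run this scan with $L=b$ and $\gamma=3$. A target in column $i_1$ needs a value with $v=0$. A target in row $j_1$ needs a value of the last round with $|u|=|\alpha(g)-\alpha(i')|<K$. Both are available. This takes $O(b\log^2b)$ time per group, and $O((b^2/K)\log^2b)$ in total.

\textbf{Case 2 (close levels):} Fix levels $c,c'$ with $0\le c'-c<K$, and consider the sources at level $c$ and the targets at level $c'$. Apart from $C$, every term of $\val(\sigma)+F(\sigma,\tau)$ now depends on the source alone or on the target alone. Abbreviate $C(h,c;k,c')$ by $C(h,k)$. For rows $h\le h'$ and $k\le k'$ we claim
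\[
C(h,k)+C(h',k')\le C(h,k')+C(h',k).
\]
If the right side is finite, then $h\le h'\le k\le k'$. Take optimal sequences for its two terms. The level of the first is at least that of the second in row $h'$, and at most that of the second in row $k$. The difference changes by at most one per step, so they share a state. Exchanging their tails proves the claim.

Thus the matrix of targets against sources, both sorted by row, is Monge if we disregard the constraint $i\le i^*$. A target has a finite entry exactly when the lowest source of finite value gives one, so the other targets are easily discarded. To enforce $i\le i^*$, halve the range of columns recursively. At each node, pair the sources with $i$ in the left half with the targets with $i^*$ in the right half. At a leaf, pair those with $i=i^*$.

Every source and target takes part in at most $K$ pairs of levels, and in $O(\log b)$ matrices for each pair. Matrix searching makes $O(\log b)$ evaluations of $C$ per participant, each in $O(\log b)$ time. The total is $O(bK\log^3b)$.
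\end{proof}

\section{Relating Feasibility to Rook Paths}
Without costs, the counters can be dropped. Call a cell \emph{good} if $E\ge0$ there. The cells $(0,0)$ and $(N,M)$ are good. A \emph{rook path} is a staircase that turns only at good cells.

\begin{lemma}\label{lem:rook}
A staircase carries a complete walk if and only if it is a rook path.
\end{lemma}
\begin{proof}
Where a walk turns, legality gives $u,v\ge0$. Conversely, follow a rook path. On a horizontal step, assign a site to the right if $v>0$ and to the top otherwise. Use the mirror rule on vertical steps. Suppose that a horizontal leg starts with $u,v\ge0$. Along it, $v$ stays nonnegative and never grows, and $u$ falls only when $v=0$. At the good cell that ends the leg we therefore have $u,v\ge0$ again. So all steps are legal, and $E(N,M)=0$ forces $u=v=0$ at the end.
\end{proof}

For $i\le i'$ and $j\le j'$ we have
\begin{equation}\label{eq:super}
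E(i,j)+E(i',j')\ge E(i,j')+E(i',j),
\end{equation}
since the difference counts the sites with ranks in $(i,i']\times(j,j']$.

\begin{theorem}\label{thm:feas}
For $n$ sites and $n$ ports on two adjacent sides, a 1-bend labeling can be computed, or shown not to exist, in $O(n\log n)$ time.
\end{theorem}
\begin{proof}
Sweep the columns while maintaining $E(i,\cdot)$ in a segment tree with range additions and maxima. This finds the highest good cell of every column in $O(n\log n)$ time. Find the rightmost good cell of every row likewise.

Put $I_0=0$. Let $J_k$ be the highest row with a good cell in a column at most $I_k$. Let $I_{k+1}$ be the rightmost column with a good cell in a row at most $J_k$. Both sequences are nondecreasing. Using prefix maxima, we compute them up to their limits $I$ and $J$ in $O(n)$ time. A leg that starts in $[0,I]\times[0,J]$ and ends at a good cell stays in this rectangle. So if $(I,J)\ne(N,M)$, there is no rook path, and hence no labeling.

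Otherwise, both sequences increase strictly until they reach $N$ and $M$. We construct a rook path whose vertical legs lie in columns $a_0=0,a_1,\dots$, maintaining that $a_k\le I_k$ and that $(a_k,J_k)$ is good. If $J_k=M$, we finish through $(a_k,M)$. If not, take a good cell $(I_{k+1},j)$ with $j\le J_k$. By~\eqref{eq:super}, at least one of $(a_k,j)$ and $(I_{k+1},J_k)$ is good. Thus for some $h_k\in\{j,J_k\}$, both $(a_k,h_k)$ and $(I_{k+1},h_k)$ are good. We turn at $(a_k,h_k)$.

If $I_{k+1}=N$, we finish through $(N,h_k)$. If not, the mirror argument gives $a_{k+1}\le I_{k+1}$ such that $(a_{k+1},h_k)$ and $(a_{k+1},J_{k+1})$ are good, and we turn at $(a_{k+1},h_k)$. The path is monotone. Indeed, for $k\ge1$ the good cell $(I_{k+1},h_k)$ lies to the right of column $I_k$, so $h_k>J_{k-1}\ge h_{k-1}$. Likewise $a_{k+1}>I_k\ge a_k$ for $k\ge0$.

By Lemma~\ref{lem:rook}, this staircase carries a complete walk. Lemma~\ref{lem:slope} with legality required, followed by backtracking, finds a cheapest walk along it in $O(n\log n)$ time. Lemmas~\ref{lem:walk} and~\ref{lem:uncross} turn that walk into a labeling.
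\end{proof}

\section{Conclusion}
With ports on two adjacent sides, the total leader length can be minimized in strongly subquadratic time, and feasibility can be decided in $O(n\log n)$ time. We have no reason to think that the exponent $9/5$ is optimal. Crossing an empty box in time near-linear in $b$, with the same preprocessing, would already lower it to $5/3$. Can the length be minimized in near-linear time? Do walks with counters also give faster algorithms for three and four sides?

\begin{thebibliography}{99}
\bibitem{smawk} A.~Aggarwal, M.~M. Klawe, S.~Moran, P.~Shor, and R.~Wilber. Geometric applications of a matrix-searching algorithm. \emph{Algorithmica}, 2:195--208, 1987.
\bibitem{aalm} A.~Apostolico, M.~J. Atallah, L.~L. Larmore, and S.~McFaddin. Efficient parallel algorithms for string editing and related problems. \emph{SIAM J. Comput.}, 19(5):968--988, 1990.
\bibitem{bksw} M.~A. Bekos, M.~Kaufmann, A.~Symvonis, and A.~Wolff. Boundary labeling: Models and efficient algorithms for rectangular maps. \emph{Comput. Geom.}, 36(3):215--236, 2007.
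\bibitem{survey} M.~A. Bekos, B.~Niedermann, and M.~N\"ollenburg. External labeling techniques: A taxonomy and survey. \emph{Comput. Graph. Forum}, 38(3), 2019. arXiv:1902.01454.
\bibitem{bhkn} M.~Benkert, H.~Haverkort, M.~Kroll, and M.~N\"ollenburg. Algorithms for multi-criteria boundary labeling. \emph{J. Graph Algorithms Appl.}, 13(3):289--317, 2009.
\bibitem{bckmm} P.~Bose, P.~Carmi, J.~M. Keil, S.~Mehrabi, and D.~Mondal. Boundary labeling for rectangular diagrams. In \emph{Proc. SWAT}, LIPIcs 101, 12:1--12:14, 2018. arXiv:1803.10812.
\bibitem{bmm} P.~Bose, S.~Mehrabi, and D.~Mondal. (Faster) multi-sided boundary labelling. arXiv:2002.09740, 2020.
\bibitem{clz} M.~Crochemore, G.~M. Landau, and M.~Ziv-Ukelson. A subquadratic sequence alignment algorithm for unrestricted scoring matrices. \emph{SIAM J. Comput.}, 32(6):1654--1673, 2003.
\bibitem{dntw} T.~Depian, M.~N\"ollenburg, S.~Terziadis, and M.~Wallinger. Constrained boundary labeling. In \emph{Proc. ISAAC}, LIPIcs 322, 2024. arXiv:2402.12245.
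\bibitem{dsst} J.~R. Driscoll, N.~Sarnak, D.~D. Sleator, and R.~E. Tarjan. Making data structures persistent. \emph{J. Comput. Syst. Sci.}, 38(1):86--124, 1989.
\bibitem{knrssw} P.~Kindermann, B.~Niedermann, I.~Rutter, M.~Schaefer, A.~Schulz, and A.~Wolff. Multi-sided boundary labeling. \emph{Algorithmica}, 76(1):225--258, 2016.
\end{thebibliography}
\end{document}
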